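\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}

\begin{document}

\title[Reidemeister torsion and half-open prisms]
{Reidemeister torsion, half-open prisms and fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goda, Kitano and Morifuji proved that the Reidemeister torsion of a fibered
knot, twisted by an even dimensional unimodular representation, is a quotient
of monic polynomials. We prove this directly from the definition of torsion.
When the knot exterior is divided into half-open prisms, the leading terms of
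the matrices in that definition are block triangular with determinant one.
\end{abstract}

\maketitle

\section{Introduction}

A classical obstruction to fibering a knot in $S^3$ is that the Alexander
polynomial of a fibered knot has leading coefficient $\pm1$ (see \cite{Neu}).
Goda, Kitano and Morifuji \cite{GKM} extended this obstruction to the
Reidemeister torsion twisted by an even dimensional unimodular representation
over a field, which agrees with Wada's twisted Alexander polynomial
\cite{Kitano}, \cite{Wada}. Their theorem says that, for a fibered knot, this
torsion is a quotient of monic polynomials. They compute on the $2$-complex of
a presentation of the knot group by the free differential calculus, and they
return to the knot exterior by Waldhausen's theorem \cite{Wal} that the
Whitehead group of a knot group vanishes.

Our aim is to prove the same theorem by a short computation on a triangulation
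of the exterior itself. Triangulate the fiber. Then the exterior is the
disjoint union of the half-open prisms $\operatorname{int}\sigma\times(0,1]$
over its simplices $\sigma$. The simplices of the exterior lying in one such
prism span an acyclic complex over $\Z$, and these complexes are the diagonal
blocks of the leading term of the twisted boundary operator. The leading
coefficient of the torsion is therefore a product of even powers of $\pm1$.
The argument uses no Whitehead group, no simple homotopy equivalence, no free
differential calculus and no cellular approximation of the monodromy. The only
theorem on torsion that enters is that the invariant is well defined, which
the statement already presupposes.

Section 2 fixes the definition of the torsion. Section 3 contains the theorem
and its proof, and in Section 4 we carry out the computation for torus knots.

Several other proofs are known. The closest is that of Friedl \cite{F}, which
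covers all fibered $3$-manifolds. He constructs a special cell structure,
reduces the extreme coefficients to the torsion of the pair
$(\Sigma\times I,\Sigma)$ for the fiber $\Sigma$, and then uses the vanishing
of the Whitehead group of a surface group. Kitayama \cite{Kitayama} relates the
leading coefficient to the torsion of the exterior cut along a Seifert surface
by means of the multiplicativity of torsion. One may also use the formula for
the torsion of a mapping torus (see \cite{M3}, \cite{Fried}), after making the
monodromy cellular and checking that this preserves the simple homotopy type.
The related results of Cha \cite{C} and Friedl--Kim \cite{FK} on twisted
Alexander modules determine the leading coefficient only up to a unit of the
coefficient ring.

Two ideas below are borrowed. That the leading coefficient becomes visible on
cutting along the fiber is found in \cite{F} and \cite{Kitayama}. That a simply
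connected piece contributes only integer matrices is the idea of Milnor's
\cite[Lemma 7.2]{M2}. Our contribution is to apply the second idea to half-open
prisms, so that the reduction and the evaluation become a single triangularity
statement. The prisms play a role similar to that of the pairs of cells in
Forman's combinatorial vector fields \cite{Forman}.

\section{Reidemeister torsion}

We recall the definition in the form in which we shall use it; see \cite{M2}
for the general theory.

Let $C_*$ be a bounded chain complex of finitely generated free modules over
$\Z$ or over a field. A \emph{splitting} of $C_*$ is a choice, for each $q$, of
a finite sequence $\bb_q$ in $C_q$ such that $(\partial\bb_{q+1},\bb_q)$ is a
basis of $C_q$ for every $q$.

\begin{lemma}\label{lem:split}
The complex $C_*$ has a splitting if and only if it is acyclic.
\end{lemma}

\begin{proof}
If $C_*$ is acyclic, let $\bb_q$ be a lift of a basis of the free module
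$\partial C_q$. This is a splitting because
$0\to\partial C_{q+1}\to C_q\to\partial C_q\to0$ is exact. Conversely, given a
splitting, write a $q$-cycle as $\partial x+y$ with $y$ in the span of $\bb_q$.
Then $\partial y=0$, and $y=0$ since $\partial\bb_q$ is linearly independent.
\end{proof}

Write $[\bb/\cc]$ for the determinant of the matrix whose columns are the
coordinates of the vectors $\bb$ in the basis $\cc$.

\begin{definition}\label{def:torsion}
Let $C_*$ be an acyclic complex over a field, with a preferred basis $\cc_q$ of
each $C_q$. Its \emph{torsion} is
\[
\tau(C_*)=\prod_q\,[\partial\bb_{q+1},\bb_q/\cc_q]^{(-1)^{q+1}},
\]
where $(\bb_q)$ is any splitting.
\end{definition}

The product does not depend on the splitting. Some authors use its inverse,
which makes no difference to Theorem \ref{thm:main}.

Now let $K$ be a knot in $S^3$ with exterior $E$ and group $\pi K=\pi_1E$. Let
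$\alpha:\pi K\to\langle t\rangle$ be the abelianization, and let
$\rho:\pi K\to SL(n,\F)$ be a representation over a field $\F$, with $n$ even.
Triangulate $E$, and let $\pi K$ act on the universal cover $\widetilde E$ from
the right. We put
\[
C_*=C_*(\widetilde E;\Z)\otimes_{\Z[\pi K]}\F(t)^n,
\]
where $\pi K$ acts on $\F(t)^n$ by $\rho\otimes\alpha$. Thus
\begin{equation}\label{eq:action}
e\gamma\otimes v=e\otimes\alpha(\gamma)\rho(\gamma)v
\qquad(\gamma\in\pi K).
\end{equation}
Choose an oriented lift of each simplex of $E$. The preferred basis $\cc_q$
consists of the groups of vectors $e\otimes v_1,\dots,e\otimes v_n$, where $e$
runs over the chosen lifts of the $q$-simplices and $v_1,\dots,v_n$ is the
standard basis of $\F^n$.

\begin{definition}
If $C_*$ is acyclic, its torsion is called the \emph{Reidemeister torsion} of
$K$ associated to $\rho\otimes\alpha$, and is denoted by
$\tau_{\rho\otimes\alpha}K$.
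\end{definition}

\begin{remark}\label{rem:inv}
Changing the order or the orientations of the simplices multiplies the torsion
by $(\pm1)^n=1$, and changing their lifts multiplies it by a power of $t^n$. Up
to such powers the torsion is also unchanged by subdivision
\cite[Sections 7 and 8]{M2} (for the sign, see \cite[Section 2]{DFJ}). Hence
$\tau_{\rho\otimes\alpha}K$ is well defined up to a factor $t^{nk}$
$(k\in\Z)$, and any triangulation of $E$ and any lifts may be used.
\end{remark}

\section{Main theorem}

A polynomial in $\F[t]$ is \emph{monic} if its leading coefficient is $1$. We
work in the PL category, as is no restriction in dimensions two and three
\cite{Moise}. So $K$ is \emph{fibered} if $E$ is the mapping torus of a PL
homeomorphism of a compact connected surface $\Sigma$.

\begin{theorem}[Goda--Kitano--Morifuji \cite{GKM}]\label{thm:main}
Let $K$ be a fibered knot in $S^3$, let $\F$ be any field, and let
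$\rho:\pi K\to SL(n,\F)$ be a representation with $n$ even. Then $C_*$ is
acyclic, and $\tau_{\rho\otimes\alpha}K$ is a quotient of two monic
polynomials.
\end{theorem}

\begin{proof}
We have $\widetilde E=\widetilde\Sigma\times\R$. Each $\gamma\in\pi K$ shifts
the second coordinate by an integer, and this gives a surjection $\pi K\to\Z$.
After reversing $\R$ if necessary, the shift is $k$ exactly when
$\alpha(\gamma)=t^k$.

Triangulate $\Sigma$, list its simplices $\sigma_1,\dots,\sigma_N$ in order of
nondecreasing dimension, and lift each $\sigma_i$ to a simplex
$\tilde\sigma_i$ of $\widetilde\Sigma$. Put
\[
P_i=\operatorname{int}\tilde\sigma_i\times(0,1]\subset\widetilde E .
\]
For each $k\in\Z$, the translates $P_i\gamma$ with $\alpha(\gamma)=t^k$
partition $\widetilde\Sigma\times(k,k+1]$. Finitely many compact subpolyhedra
can always be made subcomplexes \cite[Chapter 2]{RS}, so we may triangulate $E$
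in such a way that the images of $\Sigma\times\{0\}$ and of all the prisms
$\sigma_i\times[0,1]$ are subcomplexes. Then each $P_i$ is a union of open
simplices of $\widetilde E$. Every simplex of $E$ has exactly one lift whose
interior lies in $P_1\cup\dots\cup P_N$, and we use these lifts.

Let $(D^i_*,d)$ be the integral simplicial chain complex of the pair
\[
\bigl(\tilde\sigma_i\times[0,1],\
\tilde\sigma_i\times\{0\}\,\cup\,\partial\tilde\sigma_i\times[0,1]\bigr).
\]
It has the open simplices in $P_i$ as a basis, so that
$C_q=\bigoplus_iD^i_q\otimes\F(t)^n$. It is acyclic, because a prism
deformation retracts to the union of its bottom and its sides.

Consider an open face of a simplex in $P_i$. If it is not in $P_i$, there are
two possibilities. Either it lies in the sides
$\partial\tilde\sigma_i\times(0,1]$, and so in some $P_j\gamma$ with $j<i$ and
$\alpha(\gamma)=1$; or it lies in the bottom $\tilde\sigma_i\times\{0\}$, and
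so in some $P_j\gamma$ with $\alpha(\gamma)=t^{-1}$. By \eqref{eq:action}, for
$x\in D^i_*$ and $v\in\F^n$ we obtain
\begin{equation}\label{eq:key}
\partial(x\otimes v)\ \in\ dx\otimes v
\ +\ \bigoplus_{j<i}D^j_*\otimes\F^n
\ +\ t^{-1}\bigoplus_{j}D^j_*\otimes\F^n .
\end{equation}

By Lemma \ref{lem:split}, each $D^i_*$ has a splitting $(\bb^i_q)$ over $\Z$.
The integer matrix $U^i_q$ of the basis $(d\bb^i_{q+1},\bb^i_q)$ of $D^i_q$ has
determinant $\pm1$. Let $\bb_q$ consist of the groups
$x\otimes v_1,\dots,x\otimes v_n$ for all $x\in\bb^i_q$ and all $i$. Write down
the matrix of $(\partial\bb_{q+1},\bb_q)$ in the basis $\cc_q$, and sort its
rows and columns by $i$. Sorting moves them in groups of $n$, so it is an even
permutation. By \eqref{eq:key} the result is a square matrix
$A_q+t^{-1}B_q$, where $A_q$ and $B_q$ have entries in $\F$ and
\[
A_q=\begin{pmatrix}
U^1_q\otimes I_n&&*\\
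&\ddots&\\
0&&U^N_q\otimes I_n
\end{pmatrix},
\qquad
\det A_q=\prod_i(\det U^i_q)^n=1 .
\]
Hence $p_q(t)=\det(tA_q+B_q)$ is monic of degree $nm_q$, where $m_q$ is the
number of $q$-simplices of $E$, and
\[
[\partial\bb_{q+1},\bb_q/\cc_q]=t^{-nm_q}p_q(t)\neq0 .
\]
So $(\bb_q)$ is a splitting of $C_*$, and $C_*$ is acyclic by Lemma
\ref{lem:split}. Since $\sum_q(-1)^qm_q=\chi(E)=0$, Definition
\ref{def:torsion} gives
\[
\tau_{\rho\otimes\alpha}K=\frac{p_1(t)\,p_3(t)}{p_0(t)\,p_2(t)} .
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:degree}
The lowest term and the degree, known from \cite{FK} and \cite{F}, come from
the same argument. The representative $\tau$ found above has value $1$ at
$t=\infty$. If we use $\operatorname{int}\tilde\sigma_i\times[0,1)$ instead of
$P_i$, then \eqref{eq:key} holds with $t$ in place of $t^{-1}$, and we get a
representative $\tau'$ with value $1$ at $t=0$. Only the lifts of the simplices
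in the fiber have changed, each by an element $\gamma$ with
$\alpha(\gamma)=t^{-1}$. Thus $\tau'=t^{-n\chi(\Sigma)}\tau$. If $\Sigma$ has
genus $g$, it follows that the torsion has lowest coefficient $1$, and that its
highest and lowest degrees differ by $n(2g-1)$.
\end{remark}

\begin{remark}
The proof uses neither the dimension nor the boundary of $\Sigma$. It applies
to the mapping torus of any PL homeomorphism of a compact connected polyhedron,
with $\alpha$ induced by the projection to the circle. For odd $n$ it gives the
same conclusion up to sign. The condition $\det\rho=1$ serves only to make the
leading coefficient independent of the lifts.
\end{remark}

\section{Examples}

The formulas in this section are well known. We include them to show the
matrices of Section 3 in a case where they can be written down.

\begin{example}\label{ex:periodic}
Suppose that the monodromy is simplicial, and that a power of it which carries
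a simplex to itself preserves the orientation of that simplex. Then the prisms
need not be subdivided: together with the simplices of the fiber they form a
cell decomposition of $E$, to which Remark \ref{rem:inv} also applies. Each
$D^i_*$ has two generators, a prism and its top, and the prism alone is a
splitting.

An orbit $O$ of $k$ simplices of dimension $q$ determines a closed curve
$\gamma_O$, which runs through their barycenters in the $\R$-direction and has
$\alpha(\gamma_O)=t^k$. The bottom of each prism over $O$ is the top of the
next one. So $O$ contributes to $[\partial\bb_{q+1},\bb_q/\cc_q]$ a cyclic
block with determinant $\det(I-t^{-k}\rho(\gamma_O)^{-1})$. Up to a power of
$t^n$ we get
\begin{equation}\label{eq:orbits}
\tau_{\rho\otimes\alpha}K
=\prod_O\det\bigl(\alpha(\gamma_O)\rho(\gamma_O)-I\bigr)^{(-1)^{\dim O+1}} .
\end{equation}
\end{example}

\begin{example}
Let $K$ be the $(r,s)$-torus knot, so that
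\[
\pi K=\langle x,y\mid x^r=y^s\rangle,\qquad
\alpha(x)=t^s,\qquad\alpha(y)=t^r .
\]
The monodromy can be taken to have order $rs$, and the quotient of the fiber by
it is a disk with two branch points. Lifting a fine triangulation of the disk
with these points among its vertices, we are in the situation of Example
\ref{ex:periodic}. The two branch points give the curves $x$ and $y$. Every
other simplex of the disk gives the central element $x^r$, and the exponents of
these simplices in \eqref{eq:orbits} add up to $2-\chi(D^2)=1$. Therefore
\[
\tau_{\rho\otimes\alpha}K
=\frac{\det(t^{rs}\rho(x)^r-I)}{\det(t^s\rho(x)-I)\,\det(t^r\rho(y)-I)} .
\]
For the trefoil, take $(r,s)=(2,3)$ and
\[
\rho(x)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
Then $\rho(x)^2=\rho(y)^3=-I$, and over any field
\[
\tau_{\rho\otimes\alpha}K=\frac{(t^6+1)^2}{(t^6+1)(t^4-t^2+1)}=t^2+1 .
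\]
This is monic of degree $2$, in agreement with Theorem \ref{thm:main} and
Remark \ref{rem:degree}.
\end{example}

\end{document}
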